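\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\slashed\partial}
\newcommand{\D}{\slashed D}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title[Dirac-harmonic maps with large boundary data]{Existence of Dirac-harmonic maps from surfaces with boundary for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet-chiral boundary value problem for Dirac-harmonic maps from a compact surface, together with its heat flow. For any closed target and arbitrary map data, the problem has a solution, and the flow has a global solution with finitely many singular times, provided that the $L^2$ norm of the boundary spinor lies below a threshold depending only on the target. If the target is an oriented surface, no restriction on the size of the data is needed. The flow is then global for all data, and the boundary value problem is solvable for all data in positive genus and for generic data in genus zero.
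\end{abstract}
\maketitle

\section{Introduction}

Dirac-harmonic maps \cite{CJLW} are the critical points of a conformally invariant action, modelled on the supersymmetric sigma model, which couples a map from a surface with a spinor field along that map. Their regularity and blow-up behavior are well understood. Much less is known about their existence, since the action is unbounded in both directions. On closed surfaces, index theory yields solutions whose map is harmonic \cite{AG}, and other solutions have been found only recently \cite{JZ}. On a surface with boundary one prescribes the map and half of the spinor, and asks for analogues of the theorems of Morrey \cite{M} and Lemaire \cite{L2} on the Dirichlet problem for harmonic maps, and of Struwe \cite{St} and Chang \cite{Ch} on the heat flow.

A flow for this problem was introduced by Chen, Jost, Sun and Zhu \cite{CJSZ}. Jost, Liu and Zhu \cite{JLZ1} constructed a global weak solution when both the initial energy and the boundary spinor are small. They then developed the blow-up analysis, in the interior \cite{JLZ2} and at the boundary \cite{JLZ3}, for sequences along which the energy of the map and the $L^4$ norm of the spinor are bounded. A perturbation of Sacks--Uhlenbeck type can be solved for all data \cite{JLZ4}, but its removal is again a blow-up analysis of sequences with bounded spinors. For large data this bound is the main obstacle. The estimates of \cite{CJSZ} control the spinor by $\|d\phi\|_{L^p}$ with $p>2$, and we shall see that the energy does not control it. In this paper we prove existence theorems that do not assume such a bound.

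We now describe the setting. Let $M$ be a compact connected spin surface with smooth nonempty boundary and spinor bundle $\Sigma M$, and let $N$ be a closed Riemannian manifold. For $\phi:M\to N$, let $\D$ be the Dirac operator of $\Sigma M\otimes\phi^*TN$, and write $\la\cdot,\cdot\ra$ for the real part of the Hermitian product. A pair $(\phi,\psi)$ is \emph{Dirac-harmonic} if it is critical for $\int_M|d\phi|^2+\la\psi,\D\psi\ra$, that is,
\begin{equation}\label{DH}
\tau(\phi)=\cR(\phi,\psi),\qquad \D\psi=0 .
\end{equation}
Here $\tau(\phi)$ is the tension field, and $\cR$ is given by
\[
\la\cR(\phi,\psi),v\ra=\tfrac12\la\psi,e_\alpha\cdot R^N(v,d\phi(e_\alpha))\psi\ra .
\]
Let $\vec n$ be the outward unit normal, $G=ie_1\cdot e_2$ the chirality operator, and $\B=\frac12(1+\sigma\,\vec n\cdot G)$ with a fixed sign $\sigma$. The Dirichlet-chiral boundary condition \cite{CJWZ,CJSZ} is
\begin{equation}\label{BC}
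\phi=\varphi,\qquad \B\psi=b\qquad\text{on }\partial M .
\end{equation}
We assume that $\varphi\in C^{2+\alpha}(\partial M,N)$ extends continuously to $M$, where $0<\alpha<1$, and that $b=\B b$ is a $C^{1+\alpha}$ section of $\Sigma M\otimes\varphi^*TN$. We write $\|b\|$ for its norm in $L^2(\partial M)$.

Let $\W$ be the set of maps in $W^{1,2}(M,N)$ with trace $\varphi$, and let $E(\phi)=\int_M|d\phi|^2$. The set $\W$ splits into \emph{$1$-homotopy classes}, which are the homotopy classes relative to $\partial M$ of the restrictions to a $1$-skeleton. If $\pi_2(N)=0$, two continuous maps in one such class are homotopic relative to $\partial M$.

The following invariant of the target governs our results:
\[
\kappa(N)=\inf\Big\{\int_{\R^2}|du|^2:\ \begin{array}{l}u\in W^{1,2}_{loc}(\R^2,N),\ \text{and }\D\xi=0\text{ for some}\\ \text{nonzero }\xi\in L^4\cap W^{1,4/3}_{loc}\text{ along }u\end{array}\Big\},
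\]
with $\inf\emptyset=\infty$. By conformal invariance, this is the least energy of a sphere in $N$ that carries a harmonic spinor. The map $u$ is not required to solve any equation. We shall see that $\kappa(N)>0$.

\begin{thm}\label{thm1}
Let $N$ be closed, let $\varphi$ be arbitrary, and suppose that $2\|b\|^2\le\kappa(N)$. Then every $1$-homotopy class in $\W$ contains the map of a solution $(\phi,\psi)\in C^{2+\alpha}\times C^{1+\alpha}$ of \eqref{DH}, \eqref{BC}. If $\pi_2(N)=0$, there is thus a solution in every homotopy class relative to $\partial M$.
\end{thm}

For two-dimensional targets we can treat data of any size. For $p>2$, let $\mathcal D_p$ be the Banach manifold of all data $(\varphi,b)$ of class $W^{3-1/p,p}\times W^{2-1/p,p}$. They are of class $C^{2+\alpha}\times C^{1+\alpha}$ with $\alpha=1-2/p$.

\begin{thm}\label{thm2}
Let $N$ be a closed oriented surface with an arbitrary metric.
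\begin{itemize}
\item[(1)] If $N$ has positive genus, then $\kappa(N)=\infty$. Hence \eqref{DH}, \eqref{BC} is solvable for all data, in every homotopy class.
\item[(2)] If $N$ is a sphere, then $\kappa(N)=2\Area(N)$. Nevertheless, \eqref{DH}, \eqref{BC} is solvable for all data in a residual, hence dense, subset of $\mathcal D_p$.
\end{itemize}
\end{thm}

Next we turn to the flow
\begin{equation}\label{flow}
\partial_t\phi=\tau(\phi)-\cR(\phi,\psi),\qquad\D\psi=0,\qquad\phi(0)=\phi_0,
\end{equation}
with the boundary condition \eqref{BC}. By a \emph{global solution} we mean a pair with
\[
\phi\in L^\infty_{loc}([0,\infty),\W),\qquad\partial_t\phi\in L^2_{loc}([0,\infty),L^2(M))
\]
and the following property. There is a locally finite set of \emph{singular times} $0<T_1<T_2<\cdots$, off which the pair is a classical solution on $M$ for $t>0$, and $\phi$ is continuous from the right in $W^{1,2}$.

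\begin{thm}\label{thm3}
Let $\phi_0\in\W$ be arbitrary, and let $\cC$ be its $1$-homotopy class.
\begin{itemize}
\item[(1)] If $2\|b\|^2<\kappa(N)$, there is a global solution with finitely many singular times, and
\[
E(\phi(t))+2\int_0^t\!\!\int_M|\partial_t\phi|^2\le E(\phi_0)+2\|b\|^2 .
\]
\item[(2)] If $E(\phi_0)+2\|b\|^2<\inf_{\cC}E+\kappa(N)$, this solution has no singular time. Along a sequence $t_n\to\infty$ it converges in $C^2\times C^1$ to a solution of \eqref{DH}, \eqref{BC}. In particular, this holds for all data if $N$ is an oriented surface of positive genus.
\item[(3)] If $N$ is a two-sphere with any metric, there is a global solution for all data.
\end{itemize}
\end{thm}

The proofs use a reduced action. Every $\phi\in\W$ determines a unique spinor $\psi_\phi$ with $\D\psi_\phi=0$ and $\B\psi_\phi=b$, and we set
\begin{equation}\label{F}
F(\phi)=E(\phi)+S(\phi),\qquad S(\phi)=\int_{\partial M}\la\vec n\cdot b,\psi_\phi\ra .
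\end{equation}
Then $|S|\le\|b\|^2$, and \eqref{flow} is the gradient flow of $F/2$. For regular maps, the boundary identity behind this bound and the resulting energy inequality go back to \cite{CJSZ,JLZ1}. The difficulty is that $S$ is not weakly continuous. A bubble that carries a harmonic spinor changes the boundary values of $\psi_\phi$ by a definite amount, however small its scale. We show that this is the only way in which continuity can fail. Such a bubble costs the energy $\kappa(N)$ and gains at most $2\|b\|^2$, which explains the threshold. As a condition for lower semicontinuity, the threshold is sharp.

\begin{prop}\label{sharp}
Let $M$ be the unit disc, $N$ a two-sphere, $\varphi$ a constant $y_0$, and $\Lambda>\kappa(N)$. There are a smooth $b$ with $2\|b\|^2=\Lambda$ and smooth maps $\phi_n\rightharpoonup y_0$ in $\W$ such that $\lim F(\phi_n)<F(y_0)$ and $\|\psi_{\phi_n}\|_{L^4}\to\infty$.
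\end{prop}

To pass the threshold when $N$ is a sphere, we use that $\psi$ acts on $\phi$ only through a harmonic $1$-form, which we bound independently of $\phi$. This identifies the effect of a bubble on $S$ with that of a point vortex. For the flow it gives a Gronwall inequality across the singular times. For the boundary value problem, we show that a vortex can occur in a minimizing sequence only under an overdetermined condition. Here we borrow the insertion of a sphere from Brezis--Coron \cite{BC} and Jost \cite{J}, and the idea of relaxing the energy by point masses from \cite{GMS}.

\begin{rem}
We do not decide whether \eqref{DH}, \eqref{BC} is solvable above the threshold for general targets of dimension at least three, or for the exceptional data in Theorem \ref{thm2}(2). Nor do we prove uniqueness of the global solutions, or finiteness of the total number of singular times in Theorem \ref{thm3}(3).
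\end{rem}

Section 2 contains the linear theory and the compactness lemma, and recalls some known results. Theorem \ref{thm1} and the first two parts of Theorem \ref{thm3} are proved in Section 3. Section 4 treats two-dimensional targets.

\medskip
\noindent\textbf{Notations:} We write $\kappa=\kappa(N)$, $B_r(x)$ for a ball in $M$, $D_r$ for a disc in $\R^2=\mathbb C$, and $d(x)=\operatorname{dist}(x,\partial M)$. Let $\phi_n\rightharpoonup\phi$ in $W^{1,2}$. After passing to a subsequence, $|d\phi_n|^2\rightharpoonup|d\phi|^2+\mu$ as measures on $M$, boundary included. We call $\mu$ the \emph{defect measure}.

\section{Some basic lemmas}

Embed $N$ isometrically in $\R^K$. For $\phi\in W^{1,2}(M,N)$, let $P$ be the orthogonal projection of $\R^K$ onto $T_\phi N$, and put
\[
\Omega_\phi=P\,dP-dP\,P,\qquad|\Omega_\phi|\le C|d\phi| .
\]
Since $P\,dP\,P=0$, the metric connection $d+\Omega_\phi$ commutes with $P$, and it restricts to the Levi-Civita connection on $\phi^*TN$. The map $\phi\mapsto\Omega_\phi$ from $W^{1,2}$ to $L^2$ is continuous, and also sequentially weakly continuous.

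For any $\mathfrak{so}(K)$-valued $1$-form $\Omega\in L^2$, let $\D_\Omega=\p+\Omega\cdot$ on $\Sigma M\otimes\R^K$, where $\p$ is the usual Dirac operator and $\Omega\cdot\psi=e_\alpha\cdot\Omega(e_\alpha)\psi$. Spinors in $W^{1,4/3}$ belong to $L^4(M)$, have traces in $L^2(\partial M)$, and satisfy
\begin{equation}\label{green}
\int_M\la\D_\Omega\psi,\xi\ra-\int_M\la\psi,\D_\Omega\xi\ra=\int_{\partial M}\la\vec n\cdot\psi,\xi\ra .
\end{equation}
Put $\B^\perp=1-\B$. Multiplication by $\vec n$ exchanges the ranges of $\B$ and $\B^\perp$, and
\begin{equation}\label{chir}
\la\vec n\cdot\psi,G\psi\ra=\sigma\big(|\B^\perp\psi|^2-|\B\psi|^2\big).
\end{equation}

In conformal coordinates, $\p(\psi_1,\psi_2)=2(\partial_{\bar z}\psi_2,-\partial_z\psi_1)$, and the two components are the eigenspaces of $G$. We use the inequality
\begin{equation}\label{sob}
\|w\|_{L^4(\mathbb C)}\le C_0\|\partial_{\bar z}w\|_{L^{4/3}(\mathbb C)},\qquad w\in L^4(\mathbb C).
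\end{equation}
For a harmonic spinor $\xi\in L^4$ along $u:\R^2\to N$ it gives $\|\xi\|_{L^4}\le C\|du\|_{L^2}\|\xi\|_{L^4}$. Hence $\kappa>0$.

\begin{lem}\label{ucp}
Let $w\in W^{1,4/3}_{loc}(U,\mathbb C^k)$ satisfy $|\partial_{\bar z}w|\le V|w|$ with $V\in L^2_{loc}$, where $U\subset\mathbb C$ is a domain. If $w$ vanishes on a nonempty open set, then $w=0$.
\end{lem}

\begin{proof}
This is Carleman's argument. Suppose that $w=0$ near $0$ and that $C_0\|V\|_{L^2(D_{2R})}\le\frac12$. Let $\eta\in C_c^\infty(D_{2R})$ be nonnegative and equal to $1$ on $D_R$. Applying \eqref{sob} to $z^{-m}\eta w$ and absorbing the term with $V$, we get
\[
\|z^{-m}\eta w\|_{L^4}\le2C_0\|z^{-m}w\,\partial_{\bar z}\eta\|_{L^{4/3}}\le CR^{-m}.
\]
Letting $m\to\infty$ gives $w=0$ on $D_R$. The radius $R$ can be chosen locally uniformly, and the lemma follows by connectedness.
\end{proof}

\begin{lem}\label{lin}
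Let $\Omega\in L^2$ and $\frac43\le q<2$. Then
\[
(\D_\Omega,\B):W^{1,q}(M)\to L^q(M)\times\B W^{1-1/q,q}(\partial M)
\]
is an isomorphism. The same holds for $2\le q<\infty$ if $\Omega$ is bounded. Moreover, $\D_\Omega\psi=0$ implies
\begin{equation}\label{iso}
\|\B^\perp\psi\|_{L^2(\partial M)}=\|\B\psi\|_{L^2(\partial M)} .
\end{equation}
\end{lem}

\begin{proof}
As $G$ anticommutes with $\D_\Omega$, \eqref{iso} follows from \eqref{green} with $\xi=G\psi$, and \eqref{chir}. For $\Omega=0$ the operator is an isomorphism \cite[Theorem 1.1]{CJSZ}. The map $\psi\mapsto\Omega\cdot\psi$ is compact from $W^{1,q}$ to $L^q$, because for $q<2$ it is a norm limit of such maps with bounded $\Omega$. So the index is zero. By \eqref{iso}, an element of the kernel has zero trace. Extending it by zero across $\partial M$ and applying Lemma \ref{ucp}, we see that it vanishes.
\end{proof}

Let $\psi_\Omega$ solve $\D_\Omega\psi=0$, $\B\psi=b$, and put $S(\Omega)=\int_{\partial M}\la\vec n\cdot b,\psi_\Omega\ra$. The spinor $\psi_\Omega$ lies in $W^{1,q}$ for all $q<2$, hence in every $L^s$ with $s<\infty$, and it depends smoothly on $\Omega\in L^2$. For $\Omega=\Omega_\phi$ with $\phi\in\W$, the normal part $(1-P)\psi_\Omega$ solves the homogeneous problem and so vanishes. This defines $\psi_\phi$ and $S(\phi)$, and $F$ is continuous on $\W$.

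By \eqref{iso}, the dependence of $S$ on the boundary spinor satisfies
\begin{equation}\label{Sb}
|S|\le\|b\|^2,\qquad|S(\Omega;b)-S(\Omega;b')|\le(\|b\|+\|b'\|)\,\|b-b'\| .
\end{equation}

\begin{lem}\label{var}
We have
\begin{equation}\label{diff}
S(\Omega')-S(\Omega)=\int_M\la(\Omega'-\Omega)\cdot\psi_{\Omega'},\psi_\Omega\ra .
\end{equation}
If $\phi_s\to\phi$ in $\W$ and $(\phi_s-\phi)/s\to v$ in $L^\infty$ as $s\to0$, then
\[
\frac d{ds}\Big|_{s=0}S(\phi_s)=2\int_M\la\cR(\phi,\psi_\phi),v\ra .
\]
\end{lem}

\begin{proof}
Write $\psi=\psi_\Omega$ and $\psi'=\psi_{\Omega'}$. Then $\D_\Omega(\psi'-\psi)=-(\Omega'-\Omega)\cdot\psi'$ and $\B(\psi'-\psi)=0$. So \eqref{green} gives
\[
-\int_M\la(\Omega'-\Omega)\cdot\psi',\psi\ra=\int_{\partial M}\la\vec n\cdot(\psi'-\psi),b\ra=S(\Omega)-S(\Omega').
\]

For two maps $\phi,\phi'$ put $Q=P'-P$. From $P\,dP\,P=P'\,dP'\,P'=0$ we get
\[
P(\Omega_{\phi'}-\Omega_\phi)P'=Q\,dP'\,P'-P\,dP\,Q .
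\]
Insert this in \eqref{diff} with $\phi'=\phi_s$, divide by $s$, and let $s\to0$. The limit is $\int\la[\dot P,dP]\cdot\psi,\psi\ra$. By the Gauss equation, $P[\dot P,dP]P=R^N(v,d\phi)$.
\end{proof}

The next lemma replaces the assumption that the spinors are bounded.

\begin{lem}[Compactness]\label{cpt}
Let $\phi_n\rightharpoonup\phi$ in $\W$ with defect measure $\mu$. If $\mu(\{x\})<\kappa$ for all $x\in M$, then $\psi_{\phi_n}$ is bounded in $W^{1,4/3}$ and $S(\phi_n)\to S(\phi)$. In every case,
\begin{equation}\label{lsc}
\liminf_{n\to\infty}F(\phi_n)\ge F(\phi)+\min\{\mu(M),\ \kappa-2\|b\|^2\}.
\end{equation}
\end{lem}

\begin{proof}
Write $\psi_n=\psi_{\phi_n}$. By Lemma \ref{lin} for $\Omega=0$,
\[
\|\psi_n\|_{W^{1,4/3}}\le C\big(\|d\phi_n\|_{L^2}\|\psi_n\|_{L^4}+\|b\|_{C^1}\big).
\]
If $\psi_n$ is bounded in $L^4$, a subsequence therefore converges weakly in $W^{1,4/3}$ and strongly in $L^2$. As $\Omega_{\phi_n}\rightharpoonup\Omega_\phi$ in $L^2$, the limit is $\psi_\phi$. The traces converge weakly in $L^2(\partial M)$, so $S(\phi_n)\to S(\phi)$.

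Suppose that all atoms of $\mu$ have mass less than $\kappa$, but that $\|\psi_n\|_{L^4}\to\infty$ along a subsequence. Then $\xi_n=\psi_n/\|\psi_n\|_{L^4}$ is bounded in $W^{1,4/3}$, and $\B\xi_n\to0$ in $C^1$. To locate its mass we use Hedberg's argument \cite{H}. Fix a small $r_0$ and let
\[
m_n=\sup_{x\in M,\ r\le r_0}r^{-3/2}\int_{B_r(x)}|\xi_n| .
\]
If $f_n$ is the maximal function of $|\nabla\xi_n|$, then $|\xi_n|\le Crf_n+Cr^{-1/2}m_n$ almost everywhere, for all $r\le r_0$. Optimizing in $r$ gives $|\xi_n|\le Cm_n^{2/3}f_n^{1/3}+Cm_n$. As $f_n$ is bounded in $L^{4/3}$ and $\|\xi_n\|_{L^4}=1$, the numbers $m_n$ stay away from zero. So there are $x_n\to x$ and $r_n\le r_0$ with
\begin{equation}\label{mass}
r_n^{-3/2}\int_{B_{r_n}(x_n)}|\xi_n|\ge c>0 .
\end{equation}

If $r_n$ does not tend to zero, a weak limit of $\xi_n$ is a nonzero element of the kernel of $(\D_{\Omega_\phi},\B)$. This contradicts Lemma \ref{lin}.

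So let $r_n\to0$. In conformal coordinates at $x$, consider $\phi_n(x_n+r_ny)$ and $r_n^{1/2}\xi_n(x_n+r_ny)$. This scaling preserves the equation, the energy, the $L^4$ norm of the spinor, the $L^{4/3}$ norm of its gradient and the $L^2$ norm of its trace. As above, a subsequence converges to a map $u$ and a harmonic spinor $\xi\in L^4$ along $u$. They are defined on the plane or on a half-plane. The energy of $u$ is at most $\mu(\{x\})<\kappa$, and $\xi\ne0$ by \eqref{mass}. In the case of the plane, this contradicts the definition of $\kappa$.

In the case of a half-plane, $\B\xi=0$ on the boundary. Let $\eta_R$ be a standard cut-off function equal to $1$ on $D_R$ and supported in $D_{2R}$. Then \eqref{green} and \eqref{chir} give
\begin{equation}\label{half}
\int_{\partial}\eta_R|\xi|^2\le\int|\nabla\eta_R||\xi|^2\le C\|\xi\|^2_{L^4(|y|\ge R)}\to0 .
\end{equation}
So $\xi$ has zero trace, and $\xi=0$ by Lemma \ref{ucp}. This is again a contradiction, and the first assertion follows.

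Finally, $E(\phi_n)\to E(\phi)+\mu(M)$. If all atoms have mass less than $\kappa$, then $F(\phi_n)\to F(\phi)+\mu(M)$. Otherwise $\mu(M)\ge\kappa$, and \eqref{lsc} follows from $|S|\le\|b\|^2$.
\end{proof}

We close this section with the known results that we need.

\begin{thm}[\cite{SU,W}]\label{sobmaps}
Maps of class $C^{2+\alpha}$ are dense in $\W$, and smooth maps are dense in $W^{1,2}(S^2,N)$. Every $\phi\in\W$ has a well defined $1$-homotopy class. If $\phi_n\rightharpoonup\phi$ in $\W$, then $\phi_n$ lies in the class of $\phi$ for large $n$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.2 and 2.1]{SZ}}]\label{reg}
Let $u\in W^{1,2}(M,\R^K)$ solve $-\Delta u=\Omega\cdot\nabla u+f$ weakly, where $\Omega\in L^2$ is antisymmetric and $f\in L^q$ with $1<q<2$. If $u$ has the trace of a $W^{2,q}$ function, then $u\in W^{2,q}(M)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{CJSZ}}]\label{short}
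For $\phi_0\in\W\cap C^{2+\alpha}$, the problem \eqref{flow}, \eqref{BC} has a unique solution on a maximal interval $[0,T)$, with $\phi\in C^{2+\alpha,1+\alpha/2}$ for $t>0$. If $T<\infty$, then $\limsup_{t\uparrow T}\|d\phi(t)\|_{L^\infty}=\infty$.
\end{thm}

For this solution, $d\phi$ is continuous up to $t=0$. Indeed, by Lemma \ref{lin} the map $\phi\mapsto\psi_\phi$ is locally Lipschitz from $C^1$ to $C^0$, so the usual contraction argument works in $C^0([0,T'],C^1(M))$.

\section{Existence below the threshold}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $\cC$ be a $1$-homotopy class. Since $|F-E|\le\|b\|^2$, a minimizing sequence for $F$ in $\cC$ has a weakly convergent subsequence. Its limit $\phi$ lies in $\cC$ by Theorem \ref{sobmaps}, and minimizes $F$ in $\cC$ by \eqref{lsc}.

Let $\psi=\psi_\phi$. Apply Lemma \ref{var} to the nearest point projection of $\phi+sv$ onto $N$, where $v$ is smooth with compact support in the interior. This shows that $\tau(\phi)=\cR(\phi,\psi)$ weakly, that is,
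\[
-\Delta\phi=\Omega_\phi\cdot\nabla\phi-\cR(\phi,\psi).
\]
As $\psi\in L^s$ for all $s<\infty$, the last term is in $L^q$ for all $q<2$. By Theorem \ref{reg}, $d\phi\in L^s$ for all $s<\infty$. The linear $L^s$ estimates now give $(\phi,\psi)\in W^{2,s}\times W^{1,s}$, and the Schauder estimates give $(\phi,\psi)\in C^{2+\alpha}\times C^{1+\alpha}$.
\end{proof}

For the flow we follow the scheme of \cite{St,Ch}. By Lemma \ref{var}, a classical solution satisfies
\begin{equation}\label{dec}
\frac d{dt}F(\phi(t))=-2\int_M|\partial_t\phi|^2 .
\end{equation}
In particular, $E(\phi(t))\le E(\phi_0)+2\|b\|^2$. Multiplying the equation by $\eta^2\partial_t\phi$, where $\eta\in C^\infty(M)$, we also get
\begin{equation}\label{loc}
\frac d{dt}\int_M\eta^2|d\phi|^2\le\int_M4|\nabla\eta|^2|d\phi|^2+\eta^2|\cR|^2 .
\end{equation}

\begin{lem}\label{eps}
There is $\epsilon_1\in(0,\kappa)$, depending only on $M$, $N$ and $\varphi$, with the following property. Let $\phi$ be a solution as in Theorem \ref{short} on $[0,T]$, $T\le1$. Suppose that $E(\phi(t))\le\Lambda$ and
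\begin{equation}\label{noconc}
E(\phi(t);B_r(x))\le\epsilon_1\qquad\text{for all }x\in M,\ t\in[0,T].
\end{equation}
Then $\|\psi(t)\|_{L^{16}}\le C$ and $|d\phi|\le Ct^{-1/2}$, where $C$ depends only on $r$, $\Lambda$ and the boundary data. For each $\delta>0$, the $C^{2+\alpha,1+\alpha/2}$ norm of $\phi$ on $M\times[\delta,T]$ is bounded in terms of these quantities and $\delta$.
\end{lem}

\begin{proof}
By Lemma \ref{cpt} and a contradiction argument, $\|\psi(t)\|_{L^4}\le C$. Let $q=16/9$, so that $W^{1,q}\subset L^{16}$. For a cut-off function $\eta$ supported in a ball of radius $r$,
\[
\|\eta\psi\|_{W^{1,q}}\le C(M,N)\,\epsilon_1^{1/2}\|\eta\psi\|_{L^{16}}+C(r)\big(\|\psi\|_{L^4}+\|b\|_{C^1}\big).
\]
For small $\epsilon_1$ the first term can be absorbed, and the $L^{16}$ bound follows.

Let $t^{1/2}|d\phi|$ attain its maximum at $(x_0,t_0)$, and put $\lambda=|d\phi(x_0,t_0)|^{-1}$. If $t_0\le2\lambda^2$, the gradient bound holds. Otherwise $|d\phi|\le\sqrt2/\lambda$ on $M\times[t_0-\lambda^2,t_0]$. Then $u(y,s)=\phi(x_0+\lambda y,t_0+\lambda^2s)$ satisfies
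\[
|\partial_su-\Delta u|\le C(N)\big(1+\lambda|\psi|^2\big).
\]
On the unit parabolic cylinder, the $L^8$ norm of $\lambda|\psi|^2$ is at most $C\lambda^{3/4}$. Choose $\lambda_0\le r$, small in terms of $r$, $\Lambda$ and the data, such that this is at most $1$ for $\lambda\le\lambda_0$.

Suppose that $\lambda\le\lambda_0$. The parabolic $L^8$ estimates, in the interior or at the boundary, bound a H\"older norm of $du$ near $(0,0)$ in terms of $M$, $N$ and $\varphi$ only. Since $|du(0,0)|=1$, we get
\[
E(\phi(t_0);B_\lambda(x_0))\ge c_0(M,N,\varphi)>0 .
\]
For $\epsilon_1<c_0$ this contradicts \eqref{noconc}. Hence $\lambda>\lambda_0$, and $t^{1/2}|d\phi|\le1/\lambda_0$.

On $[\delta,T]$, the spinor is now bounded in $W^{1,s}$ for all $s<\infty$. So $d\phi$ is bounded in $C^{\gamma,\gamma/2}$ for all $\gamma<1$. The forms $\Omega_{\phi(t)}$ then lie in a compact subset of $C^0$, on which the inverses in Lemma \ref{lin} are uniformly bounded. Thus $\psi$ is also bounded in $C^{\gamma,\gamma/2}$, and the Schauder estimates finish the proof.
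\end{proof}

\begin{prop}\label{local}
For all data and all $\phi_0\in\W$ there is a classical solution on a maximal interval $(0,T)$ such that $\phi(t)\to\phi_0$ in $W^{1,2}$ as $t\downarrow0$. If $T<\infty$, then $\phi(t)$ converges weakly in $\W$ to a map $\phi(T)$ as $t\uparrow T$. In this case there are $t_n\uparrow T$ such that the defect measure of $\phi(t_n)$ has an atom of mass at least $\epsilon_1$.
\end{prop}

\begin{proof}
Take $\phi_0^k\to\phi_0$ in $\W$ with $\phi_0^k\in C^{2+\alpha}$, and choose $r$ such that $E(\phi_0^k;B_{2r}(x))\le\epsilon_1/2$ for all $k$ and $x$. Let $\phi^k$ be the corresponding solutions. Their energies are uniformly bounded by \eqref{dec}. As long as $t\le1$ and \eqref{noconc} holds, Lemma \ref{eps} gives
\[
\int_M|\cR|^2\le C\|\psi^k\|_{L^8}^4\|d\phi^k\|_{L^2}\|d\phi^k\|_{L^\infty}\le Ct^{-1/2}.
\]
Then \eqref{loc} yields
\[
E(\phi^k(t);B_r(x))\le\epsilon_1/2+Ct^{1/2},\qquad E(\phi^k(t))\le E(\phi_0^k)+Ct^{1/2}.
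\]
Hence all $\phi^k$ exist and satisfy \eqref{noconc} on a common interval $[0,T_0]$. By Lemma \ref{eps}, a subsequence converges to a classical solution on $(0,T_0]$. By \eqref{dec}, $\phi(t)\to\phi_0$ in $L^2$. Since $\limsup_{t\downarrow0}E(\phi(t))\le E(\phi_0)$, the convergence is strong in $W^{1,2}$.

Continue this solution by Theorem \ref{short} up to its maximal time $T$. If $T<\infty$, then \eqref{dec} gives the weak limit $\phi(T)$. For no $r$ can \eqref{noconc} hold on an interval $[T-\delta,T)$, since $d\phi$ would then stay bounded. This gives $t_n\uparrow T$ and $x_n$ with $E(\phi(t_n);B_{1/n}(x_n))>\epsilon_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}(1) and (2)}]
(1) At a finite maximal time $T$, Proposition \ref{local} and \eqref{lsc} give
\[
F(\phi(T))\le\lim_{t\uparrow T}F(\phi(t))-\min\{\epsilon_1,\ \kappa-2\|b\|^2\}.
\]
Restart the flow from $\phi(T)$. Since $F\ge-\|b\|^2$, this can happen only finitely often. The energy inequality follows from \eqref{dec}, because $F$ does not increase at the singular times.

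\smallskip
(2) Let $(0,T)$ be the first maximal interval. The maps $\phi(t)$ and their weak limits belong to $\cC$. So the defect measure of any sequence $\phi(t_n)$ satisfies
\begin{equation}\label{small}
\mu(M)\le E(\phi_0)+2\|b\|^2-\inf_{\cC}E<\kappa .
\end{equation}
By Lemma \ref{cpt}, $\psi(t)$ is bounded in $L^4$ uniformly in $t$. Fix $t_0\in(0,T)$.

\smallskip
\noindent\textbf{Claim:} $d\phi$ is bounded on $M\times[t_0,T)$.

\smallskip
If not, choose $x_n$ and $t_n\uparrow T$ with
\[
\lambda_n^{-1}=|d\phi(x_n,t_n)|=\max_{M\times[t_0,t_n]}|d\phi|\to\infty .
\]
For $s\in[-1,0]$, put
\[
u_n(y,s)=\phi(x_n+\lambda_ny,t_n+\lambda_n^2s),\qquad\xi_n(y,s)=\lambda_n^{1/2}\psi(x_n+\lambda_ny,t_n+\lambda_n^2s).
\]
Then $|du_n|\le1$, and $\xi_n(s)$ is bounded in $L^4$. By the local elliptic estimates, $\xi_n(s)$ is bounded in $W^{1,4}_{loc}$, uniformly in $s$. By the parabolic estimates, $u_n$ and $du_n$ subconverge locally uniformly for $s>-1$. The limit $u$ is nonconstant and is defined on the plane or on a half-plane. It is independent of $s$, since $\partial_t\phi\in L^2(M\times(0,T))$. Its energy is less than $\kappa$ by \eqref{small}.

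For fixed $s$, every limit of $\xi_n(s)$ is an $L^4$ harmonic spinor along $u$, with $\B\xi=0$ on the boundary if there is one. It vanishes by the definition of $\kappa$, or by \eqref{half} and Lemma \ref{ucp}. Therefore $u$ is harmonic.

Now $(0,\partial_zu)$ is a nonzero harmonic spinor along $u$, and it lies in $L^2\cap L^\infty\subset L^4$. On the plane this contradicts $E(u)<\kappa$. On a half-plane $u$ is constant along the boundary, and we argue as in \cite{L1}. The Hopf differential of $u$ is holomorphic, integrable and real on the boundary, so it is zero. Then $\partial_zu=0$ on the boundary, and $u$ is constant by Lemma \ref{ucp}. This proves the claim.

\smallskip
It follows that $T=\infty$. Lemma \ref{eps}, applied on time intervals of length one, bounds $(\phi(t),\psi(t))$ in $C^{2+\alpha}\times C^{1+\alpha}$ for $t\ge1$. By \eqref{dec} there are $t_n\to\infty$ with $\|\partial_t\phi(t_n)\|_{L^2}\to0$, and a subsequence converges as stated. The assertion about targets of positive genus follows from Proposition \ref{kappa} below.
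\end{proof}

\section{Two-dimensional targets}

In this section $N$ is a closed oriented surface, with area form $dA$, Gauss curvature $K_N$ and complex structure $I$. We first compute $\kappa$, using the isoperimetric proof of Wente's inequality, compare \cite{T}.

\begin{prop}\label{kappa}
If $N$ has positive genus, then $\kappa=\infty$. If $N$ is a sphere, then $\kappa=2\Area(N)$.
\end{prop}

\begin{proof}
A conformal diffeomorphism $u:S^2\to N$ has energy $2\Area(N)$ and carries the harmonic spinor $(0,\partial_zu)$. This gives the upper bound for spheres.

For the lower bounds, fix $\Lambda<\infty$, with $\Lambda<2\Area(N)$ if $N$ is a sphere. Let $u:\R^2\to N$ be smooth and constant near infinity, with $E(u)\le\Lambda$. We show that
\begin{equation}\label{unif}
\|\xi\|_{L^4}\le C(\Lambda,N)\|\D\xi\|_{L^{4/3}}\qquad\text{for all }\xi\in L^4\text{ along }u .
\end{equation}
The map $u$ has degree zero, so $\omega=u^*(K_NdA)$ has integral zero. Let $w$ solve $\Delta w=-*\omega$ with $w(\infty)=0$. In a suitable frame, the connection of $u^*TN$ is $d+(*dw)I$. On each joint eigenspace of $G$ and $I$, the operator $\D$ then equals $e^{\pm w}\p e^{\mp w}$. By \eqref{sob}, it suffices to bound $w$.

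Fix $x$, and let $\ell(r)$ be the length of $u|_{\partial D_r(x)}$. If $\ell(r)\le\ell_0(\Lambda,N)$, this curve bounds a disc of area at most $C\ell(r)^2$. Together with $u|_{D_r(x)}$ the disc forms a sphere of degree zero. This is automatic in positive genus, and in genus zero it holds because the area is less than $\Area(N)$. Hence $|\int_{D_r(x)}\omega|\le C\ell(r)^2$. If $\ell(r)>\ell_0$, the same bound follows from $\int|\omega|\le C\Lambda$. Integrating the derivative of the circular means of $w$, we obtain
\[
|w(x)|\le\frac1{2\pi}\int_0^\infty\Big|\int_{D_r(x)}\omega\Big|\frac{dr}r\le C\int_0^\infty\ell(r)^2\frac{dr}r\le C\Lambda .
\]
This proves \eqref{unif}.

Finally, let $\xi\in L^4$ be harmonic along a map $u\in W^{1,2}_{loc}$ with $E(u)<\Lambda$. Approximate $u$ in $W^{1,2}(S^2)$ by maps $u_k$ as above, with projections $P_k$. Then $P_k\xi\to\xi$ in $L^4$, while
\[
\D(P_k\xi)=P_k(\Omega_{u_k}-\Omega_u)\cdot\xi\to0\quad\text{in }L^{4/3}.
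\]
By \eqref{unif}, $\xi=0$. Thus $\kappa\ge\Lambda$.
\end{proof}

Together with Theorem \ref{thm1}, this proves Theorem \ref{thm2}(1). \emph{From now on $N$ is a sphere}, so that $\kappa=2\Area(N)$.

\begin{proof}[\textbf{Proof of Proposition \ref{sharp}}]
We have $\vec n\cdot b=-\sigma Gb$. So a harmonic spinor with $G\psi=\pm\sigma\psi$ and $\B\psi=b$ has $S=\mp\|b\|^2$.

Take a smooth map $u:\R^2\to N$ of degree one, equal to $y_0$ near infinity, with $E(u)<\Lambda$. By the Riemann--Roch theorem there is a nonzero $L^4$ harmonic spinor $\xi$ along $u$ with $G\xi=\sigma\xi$. Near infinity its components are holomorphic or antiholomorphic. So it has a leading term $\xi_0$, which is a constant multiple of $z^{-m}$ or $\bar z^{-m}$ with $m\ge1$. Put $b=\B\xi_0|_{\partial M}$, and scale $\xi$ so that $2\|b\|^2=\Lambda$.

As $\lambda\to0$, the maps $\phi_\lambda=u(\cdot/\lambda)$ converge weakly to $y_0$. The harmonic spinors $\lambda^{-m}\xi(\cdot/\lambda)$ along them converge to $\xi_0$ on $\partial M$. By \eqref{Sb}, $S(\phi_\lambda)\to-\|b\|^2$.

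On the unit circle, $\vec n\cdot(\psi_1,\psi_2)=(z\psi_2,-\bar z\psi_1)$. Hence $\sigma\vec n\cdot G\xi_0$ extends to a polynomial harmonic spinor on the disc. It has the opposite chirality and the same image under $\B$. So $S(y_0)=\|b\|^2$, and
\[
\lim_{\lambda\to0}F(\phi_\lambda)=E(u)-\Lambda/2<\Lambda/2=F(y_0).
\]
If $\psi_{\phi_\lambda}$ were bounded in $L^4$ along a sequence, then $S(\phi_\lambda)\to S(y_0)$ along it, by the first paragraph of the proof of Lemma \ref{cpt}.
\end{proof}

\subsection{The current of the spinor}
Let $V$ be an oriented Euclidean plane bundle over $M$, with complex structure $I$, a metric connection $\nabla$ with $L^2$ coefficients, and a Lipschitz boundary spinor $b$. As $V$ is trivial, Section 2 with $K=2$ defines a harmonic spinor $\psi$ and a number $S(V)=S(\nabla)$. For Lipschitz $\phi\in\W$ we have $S(\phi^*TN)=S(\phi)$. Define the real $1$-form
\[
j(X)=\la X\cdot I\psi,\psi\ra .
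\]
By \eqref{diff}, for every real $1$-form $a\in L^2$,
\begin{equation}\label{dS}
\frac d{ds}\Big|_{s=0}S(\nabla+saI)=\int_M\la a,j\ra .
\end{equation}
For $V=\phi^*TN$ the curvature of $N$ is a multiple of $I$, so that
\begin{equation}\label{Rj}
|\cR(\phi,\psi)|\le C|j||d\phi| .
\end{equation}

\begin{lem}\label{current}
The form $j$ is closed and coclosed, and $\|j\|_{H^{1/2}(M)}\le C$, where $C$ depends only on $M$ and $\sup|b|$. In particular, $j$ is uniformly bounded on compact subsets of the interior, and local primitives of $*j$ are uniformly bounded in $C^{0,1/2}$ up to the boundary.
\end{lem}

\begin{proof}
For harmonic spinors $\xi$ and $\psi$, the form $X\mapsto\la X\cdot\xi,\psi\ra$ is coclosed. Taking $\xi=I\psi$ and $\xi=e_1\cdot e_2\cdot I\psi$ shows that $j$ and $*j$ are coclosed. On the boundary, $|j|\le|\psi|^2$ and $j(\vec n)=2\la\vec n\cdot I\B^\perp\psi,b\ra$. So \eqref{iso} gives
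\[
\|j\|_{L^1(\partial M)}\le2\|b\|^2,\qquad\|j(\vec n)\|_{L^2(\partial M)}\le2\|b\|\sup|b| .
\]

Write $j=df+h$, where $f$ is the harmonic function with Neumann data $j(\vec n)$. Then $df$ is bounded in $H^{1/2}(M)$ and in $L^2(\partial M)$. The form $h$ is closed and coclosed with zero normal component. Such forms are smooth and make up a finite-dimensional space. On this space $\|h\|_{L^1(\partial M)}$ is a norm, by unique continuation. Hence $h$ is bounded too. The last assertion follows from $H^{3/2}\subset C^{0,1/2}$.
\end{proof}

Let $a^h$ denote the $L^2$-orthogonal projection of $a$ onto the space of closed and coclosed $1$-forms. No boundary condition is imposed on these forms. By \eqref{dS} and Lemma \ref{current}, $S$ is constant on the segment from $\nabla+a^hI$ to $\nabla+aI$. Therefore
\begin{align}
|S(\nabla+aI)-S(\nabla)|&\le C\|a^h\|_{L^2},\label{lip}\\
S(\nabla+aI)-S(\nabla)&=\int_M\la a,j\ra+O(\|a^h\|_{L^2}^2).\label{taylor}
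\end{align}
Here \eqref{lip} is uniform in $\nabla$. The expansion \eqref{taylor} holds for fixed $\nabla$, because $S$ is smooth on $L^2$.

Suppose that $a$ is supported in the inner half of a fixed interior coordinate disc. If $j$ is any closed and coclosed form, and $dH=*j$ on the disc, then $H$ is harmonic and $\int\la a,j\ra=\int H\,da$. Since $\int da=0$, the interior gradient estimate for $H$ gives
\begin{equation}\label{moment}
\|a^h\|_{L^2}\le C\int|z||da| .
\end{equation}

Near the boundary we need an estimate that allows the degree to change.

\begin{lem}\label{near}
Let $V$ and $V'$ have bounded connection coefficients and bounded curvature. Suppose that they are identified, together with their connections and boundary spinors, on $\partial M\cup(M\setminus B_\delta(x))$. If $\omega$ is the difference of their curvature forms, then
\[
|S(V')-S(V)|\le C\,(d(x)+\delta)^{1/2}\Big(1+\int_M|\omega|\Big),
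\]
where $C$ depends only on $M$ and $\sup|b|$.
\end{lem}

\begin{proof}
By \eqref{Sb} we may assume that $d(x)+\delta$ is small. Let $U$ be a coordinate half-disc, centered at a point $y\in\partial M$, that contains $B_{2\delta}(x)$ and has radius $\rho\le C(d(x)+\delta)$. Put $\gamma=U\cap\partial M$.

The identification on $M\setminus U$ extends to a Lipschitz isometry $g:V'\to V$. On $\gamma$ it differs from the given identification by a rotation through an angle $\beta$. After multiplying $g$ by a phase that is trivial outside $U$, we may assume that $\beta$ is monotone. The connection of $V'$ becomes $\nabla+aI$, where $a$ is supported in $\overline U$ and $da=\omega$ in $U$. The tangential part of $a$ is $\pm d\beta$ on $\gamma$ and zero on the rest of $\partial U$. By Stokes' theorem,
\[
\int_\gamma|d\beta|=\Big|\int_U\omega\Big| .
\]

The boundary spinor becomes $gb$, which differs from $b$ only on $\gamma$. By \eqref{Sb}, this changes $S$ by at most $C\rho^{1/2}$.

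Let $j_s$ be the current for $\nabla+saI$ and $gb$. Choose $H_s$ on $U$ with $dH_s=*j_s$ and $H_s(y)=0$. Then $|H_s|\le C\rho^{1/2}$ by Lemma \ref{current}, and
\[
\Big|\int_M\la a,j_s\ra\Big|=\Big|\int_UH_s\,\omega-\int_\gamma H_s\,a\Big|\le C\rho^{1/2}\int_U|\omega| .
\]
Integrating \eqref{dS} over $0\le s\le1$ finishes the proof.
\end{proof}

\subsection{Bubbles as vortices}
Let $Z=\sum k_ix_i$ be a divisor, with distinct interior points $x_i$ and nonzero integers $k_i$, and put $|Z|=\sum|k_i|$. Let $V_Z$ be a smooth Hermitian line bundle with connection, which is trivialized and flat outside small disjoint coordinate discs centered at the $x_i$. We require that in the $i$-th disc it has relative degree $2k_i$ and a rotationally symmetric curvature form. Note that $2k_i$ is the degree of the pull-back of $TN$ by a map $S^2\to N$ of degree $k_i$. Define
\[
S(\phi,Z)=S(\phi^*TN\otimes_{\mathbb C}V_Z),\qquad\mathcal F(\phi,Z)=E(\phi)+\kappa|Z|+S(\phi,Z).
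\]
By the mean value property, the curvature of $V_Z$ acts on harmonic functions like point masses at the $x_i$. So by \eqref{lip}, $S(\phi,Z)$ does not depend on the choices made. When we compute $\int\la a,j\ra$ or $a^h$, we may treat this curvature as concentrated at the $x_i$.

Trivialize $V_Z$ over $M$. Then $S(\phi,Z)$ is the functional of Section 2, with $\Omega_\phi$ replaced by $\Omega_\phi+a_ZI(\phi)$ and with $b$ rotated by a smooth phase. Here $a_Z$ is a smooth $1$-form, and $I$ is extended by zero on the normal space. This defines $S(\phi,Z)$ for all $\phi\in\W$.

The additional term is bounded and vanishes under blow-up. It does not contribute to the first variation, because $I$ is parallel. So Lemmas \ref{var} and \ref{cpt}, and the regularity argument in the proof of Theorem \ref{thm1}, hold for $S(\cdot,Z)$ as well. By Lemma \ref{near} and density,
\begin{equation}\label{jump}
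|S(\phi,Z)-S(\phi)|\le C\sum_i|k_i|\,d(x_i)^{1/2},
\end{equation}
with $C$ independent of $\phi$ and $Z$.

\begin{lem}\label{vortex}
\begin{itemize}
\item[(1)] Let $\phi_n\in\W$ be Lipschitz, and let $\phi_n\rightharpoonup\phi$ with defect measure $\mu$. There is a divisor $Z$ with $\kappa|k_i|\le\mu(\{x_i\})$ such that $S(\phi_n)\to S(\phi,Z)$ along a subsequence.
\item[(2)] $\mathcal F(\phi,Z)\ge\inf_{\W}F$ for all $\phi\in\W$ and all $Z$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We may assume that $S(\phi_n)$ converges. Let $x$ be one of the finitely many atoms of mass at least $\kappa$. We write $o(1)$ for quantities whose upper limit in $n$ tends to zero as $\delta\to0$.

The energy of $\phi_n$ on $B_{2\delta}(x)\setminus B_\delta(x)$ is $o(1)$. Choose $\rho\in(\delta,2\delta)$ such that $\rho\int_{\partial B_\rho(x)}|d\phi_n|^2=o(1)$. The restriction of $\phi_n$ to the boundary of $B_\rho(x)$ is then a short curve. If $x\in\partial M$, we include the arc of $\partial M$ in this boundary. Coning off the curve in a chart of $N$ gives a Lipschitz extension to $B_\rho(x)$ with energy $o(1)$.

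Do this at each such atom, and call the resulting map $\phi_n^\delta\in\W$. For small $\delta$, along a subsequence, $\phi_n^\delta\rightharpoonup\phi^\delta$ with no atom of mass $\kappa$ or more. The map $\phi^\delta$ equals $\phi$ outside the balls $B_{2\delta}(x)$ and has energy $o(1)$ inside them. So $\phi^\delta\to\phi$ strongly as $\delta\to0$.

At an interior atom $x_i$, the maps $\phi_n$ and $\phi_n^\delta$ together form a sphere of some degree $k_i$. As the energy is at least twice the area, $\kappa|k_i|\le\mu(\{x_i\})+o(1)$. Passing to subsequences in $n$ and in $\delta$, we may assume that the $k_i$ are constant. Put $Z=\sum k_ix_i$.

Choose $V_Z$ with curvature supported in the balls $B_\delta(x_i)$, and pass from $\phi_n^*TN$ to $(\phi_n^\delta)^*TN\otimes V_Z$ one ball at a time. The curvatures are uniformly bounded in $L^1$. In an interior ball the relative degrees agree, so $S$ changes by $O(\delta)$, by \eqref{lip} and \eqref{moment}. In a boundary ball it changes by $O(\delta^{1/2})$, by Lemma \ref{near}. Lemma \ref{cpt} gives $S(\phi_n^\delta,Z)\to S(\phi^\delta,Z)$. Hence
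\[
\big|\lim_nS(\phi_n)-S(\phi^\delta,Z)\big|\le C\delta^{1/2},
\]
and we let $\delta\to0$.

\smallskip
(2) By density, we may assume that $\phi$ is Lipschitz and constant near each $x_i$. Cutting off a rational map gives a smooth map $\R^2\to N$ of degree $k_i$, equal to $\phi(x_i)$ near infinity, with energy at most $\kappa|k_i|+\epsilon$. Insert a small copy of it at each $x_i$. By \eqref{lip} and \eqref{moment}, the value of $S$ at the new map tends to $S(\phi,Z)$ as the scale tends to zero.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}(3)}]
Construct the solution by Proposition \ref{local}, restarting at each singular time. We must show that these times do not accumulate, and that the energy and the dissipation stay finite on bounded intervals.

Let $C$ be the constant in \eqref{jump}. Choose $C_1>0$ and a smooth $\eta$ with compact support in the interior such that
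\[
\frac C\kappa\,d^{1/2}\le\frac12+C_1\eta^2\quad\text{on }M .
\]
Put
\[
\mathcal G(t)=F(\phi(t))+\|b\|^2+C_1\int_M\eta^2|d\phi(t)|^2\ \ge\ E(\phi(t)).
\]
By \eqref{Rj} and Lemma \ref{current}, $|\cR|\le C'|d\phi|$ on the support of $\eta$, with $C'$ independent of $\phi$. So between the singular times, \eqref{dec} and \eqref{loc} give
\[
\mathcal G'(t)+2\int_M|\partial_t\phi|^2\le C_2\,\mathcal G(t),
\]
where $C_2$ depends only on $M$, $N$ and $b$.

At a singular time $T$, take $t_n\uparrow T$ and $\mu$ from Proposition \ref{local}. By Lemma \ref{vortex}(1) and \eqref{jump}, along a subsequence,
\[
\lim_n\mathcal G(t_n)-\mathcal G(T)\ge\int_M\Big(1+C_1\eta^2-\frac C\kappa\,d^{1/2}\Big)d\mu\ge\frac{\epsilon_1}2 .
\]
Thus $e^{-C_2t}\mathcal G(t)$ is nonnegative and nonincreasing, and it drops by at least $e^{-C_2T}\epsilon_1/2$ at a singular time $T$. Every bounded interval therefore contains only finitely many singular times. The bounds on the energy and the dissipation follow from the same inequalities.
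\end{proof}

\subsection{Generic existence}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}(2)}]
Let $(\varphi,b)\in\mathcal D_p$, and take a minimizing sequence for $F$ on $\W$ consisting of Lipschitz maps. By Lemma \ref{vortex}(1), there is a pair $(\phi,Z)$ with $\mathcal F(\phi,Z)\le\inf F$. By Lemma \ref{vortex}(2), this pair minimizes $\mathcal F$. If $Z=0$, then $\phi$ minimizes $F$ and gives a solution, as in the proof of Theorem \ref{thm1}. It remains to show that $Z\ne0$ is possible only for a meager set of data.

Let $Z=\sum_{i=1}^mk_ix_i$ with $m\ge1$. Let $\psi$ and $j$ be the spinor and the current of $\phi^*TN\otimes V_Z$. As $\phi$ minimizes $\mathcal F(\cdot,Z)$, we have
\begin{equation}\label{twisted}
\tau(\phi)=\cR(\phi,\psi),\qquad\D\psi+a_Z\cdot I\psi=0 .
\end{equation}
By elliptic regularity, $(\phi,\psi)\in W^{3,p}\times W^{2,p}$.

\smallskip
\noindent\textbf{Claim 1:} $j(x_i)=0$ for every $i$.

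\smallskip
Let $dH=*j$ near $x_i$. Moving $x_i$ to a nearby point $x'$ changes the connection by a form $a$ with
\[
\|a^h\|_{L^2}=O(|x'-x_i|),\qquad\int_M\la a,j\ra=\pm4\pi k_i\big(H(x')-H(x_i)\big).
\]
It does not change $E+\kappa|Z|$. By \eqref{taylor} and minimality, $dH(x_i)=0$.

\smallskip
\noindent\textbf{Claim 2:} $\bar\partial\phi(x_i)=0$ if $k_i>0$, and $\partial\phi(x_i)=0$ if $k_i<0$.

\smallskip
After reversing the orientation of $N$ if necessary, we may assume that $k_i>0$. Take a conformal coordinate $z$ centered at $x_i$. Take also a conformal coordinate $w:N\to\widehat{\mathbb C}$ centered at $\phi(x_i)$, in which the metric is $\varrho^2|dw|^2$. Then
\[
w\circ\phi=c_1z+c_2\bar z+e(z),\qquad e=O(|z|^2),\quad de=O(|z|).
\]
Suppose that $c_2\ne0$. Let $\zeta$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ near $1$. For small $r$, define the Lipschitz map $\phi_r$ to be $\phi$ outside $D_r$, and
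\[
w\circ\phi_r=c_1z+c_2\frac{r^2}z+\zeta(|z|/r)\,e(z)\quad\text{in }D_r .
\]
It has one simple pole in $D_r$, so $\int\phi_r^*dA=\int\phi^*dA+\Area(N)$. The energy density is twice the Jacobian plus $4\varrho^2|w_{\bar z}|^2$, and $(w\circ\phi_r)_{\bar z}=O(r)$ in $D_r$. Hence
\begin{equation}\label{gain}
E(\phi_r)=E(\phi)+\kappa-4\pi\varrho(0)^2|c_2|^2r^2+O(r^3).
\end{equation}

The bundles $\phi_r^*TN\otimes V_{Z-x_i}$ and $\phi^*TN\otimes V_Z$ have the same relative degree near $x_i$. So their connections differ by a form $a$ supported near $x_i$. Apart from a point mass at $x_i$, the form $da$ is supported in $D_r$, where it is bounded by
\[
C\big(|d\phi_r|^2+|d\phi|^2\big)\le C+\frac{Cr^4}{(r^4+|z|^2)^2}.
\]
By \eqref{moment}, $\|a^h\|_{L^2}=O(r^2)$. By Claim 1, $H-H(x_i)=O(|z|^2)$, so $\int\la a,j\ra=O(r^4|\log r|)$. Now \eqref{taylor} gives $S(\phi_r,Z-x_i)=S(\phi,Z)+o(r^2)$. With \eqref{gain}, this yields $\mathcal F(\phi_r,Z-x_i)<\mathcal F(\phi,Z)$ for small $r$. This contradiction proves Claim 2.

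\smallskip
We now show that the two claims overdetermine the problem. Fix $m$ and the $k_i$. Let $x=(x_1,\dots,x_m)$ vary in an open set so small that $V_Z$ and its trivialization can be chosen to depend smoothly on $x$. Countably many such families contain all nonzero divisors.

Let $\mathcal M$ be the set of all $(x,\phi,\psi)$, with $(\phi,\psi)\in W^{3,p}\times W^{2,p}$, that solve \eqref{twisted}. No boundary condition is imposed. Let $\Theta:\mathcal M\to\mathcal D_p$ be the map that takes the boundary values $(\phi,\B\psi)$ and undoes the rotation of the spinor.

At a point of $\mathcal M$, keep $x$ fixed and linearize \eqref{twisted} covariantly. In an orthonormal frame of $\phi^*TN$ this gives an operator
\[
\mathcal L(v,\xi)=\big(\Delta v+A_1\nabla v+A_2v+A_3\xi,\ \ \p\xi+A_4\xi+A_5v\big),
\]
with $A_1\in W^{2,p}$ and the other coefficients in $W^{1,p}$. It maps $W^{3,p}\times W^{2,p}$ to $W^{1,p}\times W^{1,p}$. Together with the boundary values, it is a compact perturbation of the Dirichlet Laplacian and of $(\p,\B)$. So it is Fredholm of index zero.

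\smallskip
\noindent\textbf{Claim 3:} The map
\[
(v,\xi)\mapsto\big(\mathcal L(v,\xi),\ (v(x_i),\nabla v(x_i))_{1\le i\le m},\ \xi(x_1)\big)
\]
is surjective.

\smallskip
Extend the coefficients to a slightly larger compact surface $M'$, whose interior contains $M$. By interior regularity, it suffices to prove surjectivity on $M'$ from $W^{2,p}\times W^{1,p}$, with right-hand sides in $L^p\times L^p$. The range is closed and has finite codimension, because the boundary value problem is Fredholm.

Let $(v^*,\xi^*,c)$ annihilate the range, where $v^*,\xi^*\in L^{p'}(M')$ and $c$ is the finite-dimensional component. Extend $v^*$ and $\xi^*$ by zero across $\partial M'$. Since $(v,\xi)$ is subject to no boundary condition, the extended pair solves the formally adjoint system away from the points $x_i$. There it is locally of class $W^{2,p}\times W^{1,p}$, and
\[
|\Delta v^*|\le C(|v^*|+|\nabla v^*|+|\xi^*|),\qquad|\p\xi^*|\le C(|v^*|+|\xi^*|).
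\]
Since $v^*$ is real, Lemma \ref{ucp} applies to the vector $(v^*,\partial_zv^*,\overline{\xi^*_1},\xi^*_2)$. Hence $v^*=0$ and $\xi^*=0$ almost everywhere. Then $c=0$ as well, since the point values can be prescribed freely. This proves Claim 3.

\smallskip
By Claim 3, $\mathcal M$ is a separable Banach manifold, and $\Theta$ is Fredholm of index $2m$. Consider the map that assigns to $(x,\phi,\psi)$ the $m$ complex derivatives in Claim 2 and the value $\psi(x_1)$, written in local frames. It is of class $C^1$, since $W^{3,p}\subset C^2$ and $W^{2,p}\subset C^1$. By Claim 3 it is a submersion on $\mathcal M$.

The conditions of Claim 2 thus have codimension $2m$. Claim 1 requires in addition that $\psi(x_1)$ lie in the null cone of the nondegenerate quadratic form $\la e_1\cdot I\psi,\psi\ra$. This cone is the union of a point and a hypersurface. So the triples satisfying both claims lie in countably many $C^1$ submanifolds of $\mathcal M$ of codimension at least $2m+1$. On each of them $\Theta$ is Fredholm of negative index, and its image is meager by the Sard--Smale theorem \cite{Sm}.

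Taking the union over the countably many families, we obtain a meager subset of $\mathcal D_p$. For all data outside it, $Z=0$, and the proof is complete.
\end{proof}

\end{document}
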